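\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\g}{{\mathsf g}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Steklov eigenvalues and logarithmic energy]{Sharp asymptotics for the first Steklov eigenvalue of surfaces with many holes, and the logarithmic energy on $\mathbb S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be the largest normalized first Laplace eigenvalue of a closed surface. We prove that, once $N$ discs are removed, the largest normalized first Steklov eigenvalue is $\Lambda-(\Lambda^2/4\pi+o(1))\ln N/N$. For the sphere we also find the term of order $1/N$, which is determined by the linear term of the minimal logarithmic energy.
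\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $M$ be a closed connected surface, orientable or not, and let $M_N$ be obtained from it by removing $N$ discs. Consider
$$
\Sigma_N(M)=\sup_h\sigma_1(M_N,h)\operatorname{length}_h(\partial M_N),\qquad \Lambda(M)=\sup_h\lambda_1(M,h)\operatorname{area}_h(M),
$$
where $h$ runs over Riemannian metrics and $\sigma_1,\lambda_1$ are the first nonzero Steklov and Laplace eigenvalues. Fraser and Schoen \cite{FS} showed that a metric attaining $\Sigma_N(M)$ yields a free boundary minimal surface of area $\Sigma_N(M)/2$ in a unit ball. It is known that $\Sigma_N(M)\le\Lambda(M)$, see \cite{Ko,KS1}, and that $\Sigma_N(M)\to\Lambda(M)$, see \cite{GiL}. We study the question left open by the work of Karpukhin and Stern \cite{KS2} on the speed of this convergence:

\begin{problem}\label{prob}
Does $\frac{N}{\ln N}\big(\Lambda(M)-\Sigma_N(M)\big)$ have a positive limit for every $M$? If so, what is its value?
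\end{problem}

\noindent The best estimates that we know of are those of \cite{KS2}:
\begin{equation}\label{eq:KS}
c\,\frac{\ln N}{N}\le\Lambda(M)-\Sigma_N(M)\le C\,\frac{\ln N}{N},
\end{equation}
with unspecified constants. The second inequality holds for every $M$. The first is proved for the sphere, the projective plane, the torus and the Klein bottle, using the quantitative stability available for those four surfaces \cite{KNPS}. For the sphere, where $\Lambda=8\pi$ \cite{He}, the numerical maximizers of \cite{OKO} have their holes arranged much like repelling charges.

\medskip

We solve Problem \ref{prob} for all surfaces: the limit is $\Lambda(M)^2/(4\pi)$ (Theorem \ref{th:main}). For the sphere we go one term further (Theorem \ref{th:sphere}):
$$
\Sigma_N(\S^2)=8\pi-\frac{16\pi}{N}\big(\ln N+1-2\ln2+2C_{\log}\big)+o\Big(\frac1N\Big).
$$
Here $C_{\log}$ is the constant in the expansion \cite{BS} of the minimal logarithmic energy,
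\begin{equation}\label{eq:Clog}
\min_{p_1,\dots,p_N\in\S^2}\sum_{i\ne j}\ln\frac1{\|p_i-p_j\|}=\kappa N^2-\frac12N\ln N+C_{\log}N+o(N),\quad \kappa=\frac12-\ln2 .
\end{equation}
The known bounds for $C_{\log}$ \cite{La,BL,BS} give
$$
-\tfrac12\le1-2\ln2+2C_{\log}\le1+\ln\tfrac83+6\ln\tfrac{\sqrt\pi}{\Gamma(1/3)}=-0.4975\ldots,
$$
and the recent preprint \cite{OAI}, which we do not use, shows that the second inequality is an equality. We do not determine the term of order $1/N$ for other surfaces.

Our starting point is the way in which Beltr\'an and Lizarte \cite{BL}, following \cite{LN,La}, bound the Green energy: they spread every point charge over a ball, control the error with a mean value inequality, and use that the spread charges have nonnegative energy. Here the charges are the boundary circles, weighted by their lengths. The eigenvalue deficit turns out to be $\Lambda^2$ times their Green energy plus a multiple of the area of the holes, and spreading the circles gives the sharp constant. That the deficit controls these two quantities up to constants is the mechanism behind \eqref{eq:KS}, and is due to \cite{KNPS,KS2}. To dispense with quantitative stability, we compare with a measure that solves an auxiliary maximization problem.

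\section{The expansion on $\S^2$}

\subsection{Eigenvalues of measures and Green energy}

This subsection applies to any closed surface $(M,g)$. We write $\Delta=\operatorname{div}\nabla$, $E_A(u)=\int_A|\nabla u|^2$ and $E=E_M$. For a domain $\Omega\subseteq M$ and a probability measure $\mu$ on $\overline\Omega$, let
$$
\lambda(\Omega,\mu)=\inf_u\frac{E_\Omega(u)}{\Var_\mu(u)} .
$$
Summing over components, $\lambda(\Omega,\mu)\Var_\mu(V)\le E_\Omega(V)$ also for vector valued $V$. The Dirichlet integral is conformally invariant. Hence $\Sigma_N(M)$ is the supremum of $\lambda(\Omega,\mu)$ over all $g$, all complements $\Omega$ of $N$ disjoint closed discs, and all $\mu$ with a smooth positive density on $\partial\Omega$. By Theorem \ref{th:unif}, it is enough to consider geodesic discs for metrics of constant curvature.

The \emph{potential} of a signed measure $\xi$ of total mass zero is the solution $\psi$ of $-\Delta\psi=\xi$ with $\int\psi\,dA=0$. The \emph{Green energy} of $\xi$ is $E(\psi)$, and
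\begin{equation}\label{eq:dual}
\int F\,d\xi=\int\nabla F\cdot\nabla\psi .
\end{equation}
We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $N$.

The next two lemmas serve to construct good domains. In both, $z_1,\dots,z_N$ are conformal coordinates on disjoint closed discs $\DD_j=\{|z_j|\le R\}$, $\omega_j$ is the uniform probability measure on $\{|z_j|=R\}$, and $\nu=\sum m_j\omega_j$ with $m_j>0$ and $\sum m_j=1$.

\begin{lemma}\label{lem:fill}
Let $0<r<R$, and suppose that $\tau>0$ satisfies
\begin{equation}\label{eq:tau}
\Var_\nu(w)\le\tau\Big(E(w)-\frac{2r^2}{R^2}E_{\bigcup\DD_j}(w)\Big)\qquad\forall w\in H^1(M).
\end{equation}
Then
$$
\frac1{\Sigma_N(M)}\le\tau+\frac{\max_jm_j}{2\pi}\ln\frac Rr .
$$
\end{lemma}
\begin{proof}
See Section \ref{sec:fill}.
\end{proof}

\begin{lemma}\label{lem:circles}
Suppose that $R\asymp N^{-1/2}$, $m_j\lesssim1/N$, and the $z_j$ are uniformly bi-Lipschitz. Let $\nu'$ be obtained by spreading each mass $m_j$ uniformly over $\DD_j$. Then $\nu'$ has bounded density,
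$$
\Big|\int F\,d(\nu-\nu')\Big|\lesssim N^{-1/2}\int|\nabla F|,\qquad\text{and}\qquad\int|v|\,d\nu\lesssim\|v\|_{H^1}.
$$
If $\nu\to\nu_0$ weakly, then $\int v^2d(\nu-\nu_0)=o(1)\|v\|_{H^1}^2$ uniformly in $v$.
\end{lemma}
\begin{proof}
The mean of $F$ on $\{|z|=R\}$ minus its mean on $\{|z|\le R\}$ is $\frac1{2\pi R^2}\int_{|z|\le R}z\cdot\nabla F$. This gives the first inequality, and the second follows with $F=|v|$. Taking $F=v^2$, it suffices to prove the last claim for $\nu'$. There it holds because the densities converge weak-$*$ in $L^\infty$, while $\{v^2:\|v\|_{H^1}\le1\}$ is precompact in $L^1$.
\end{proof}

\subsection{Mean values and the energy of unequal charges}

For the rest of this section $M=\S^2\subset\R^3$ and $\nu_0=dA/4\pi$. Let
$$
\g(p,q)=-\ln\|p-q\|-\kappa,\qquad\g(\mu,\mu')=\iint\g\,d\mu\,d\mu'.
$$
The kernel $\g$ is $2\pi$ times the Green function. It is positive semidefinite, and the Green energy of $\mu-\nu_0$ is $\g(\mu,\mu)/2\pi$ for a probability measure $\mu$. Let $c_p^t$ be the uniform probability measure on the cap of center $p$ and area $4\pi t$.

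\begin{prop}[{\cite[Section 2]{BL}}]\label{prop:BL}
For $p,q\in\S^2$ and $0<t<1$ we have $\g(\delta_q,c_p^t)\le\g(q,p)+K(t)$ and $\g(c_p^t,c_p^t)=S(t)$, where
\begin{align*}
K(t)&=\frac12+\frac{1-t}{2t}\ln(1-t)=\frac t4+O(t^2),\qquad K\ge0,\\
S(t)&=-\frac12\ln t-\frac{1-t}tK(t)=-\frac12\ln t-\frac14+O(t).
\end{align*}
\end{prop}

Let $\mu_1,\dots,\mu_N$, $N\ge2$, be measures with disjoint supports and masses $m_j>0$, $\sum m_j=1$. Put $W=\sum_{i\ne j}\g(\mu_i,\mu_j)$.

\begin{corollary}\label{cor:smear}
For an absolute constant $C$, we have $W\ge\sum_jm_j^2\big(\frac12\ln m_j-\frac14-Cm_j\big)$.
\end{corollary}
\begin{proof}
Let $\mu_j^*=\int c_p^{m_j}d\mu_j(p)$. Two applications of Proposition \ref{prop:BL} give
$$\g(\mu_i^*,\mu_j^*)\le\g(\mu_i,\mu_j)+m_im_j\big(K(m_i)+K(m_j)\big),$$
and $\g(\mu_j^*,\mu_j^*)\le m_j^2S(m_j)$ by convexity. Since $\sum_{i,j}\g(\mu_i^*,\mu_j^*)\ge0$, we get $W\ge-\sum m_j^2S(m_j)-2\sum m_jK(m_j)$.
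\end{proof}

When the masses are nearly equal, the constant can be improved to the optimal one.

\begin{prop}\label{prop:round}
Along any sequence with $\sum_j(Nm_j-1)^2=o(N)$,
$$
W\ge-\frac{\ln N}2\sum_jm_j^2+\frac{C_{\log}+\kappa}N-o\Big(\frac1N\Big).
$$
\end{prop}
\begin{proof}
See Section \ref{sec:round}.
\end{proof}

\begin{theorem}\label{th:sphere}
As $N\to\infty$,
$$
\Sigma_N(\S^2)=8\pi-\frac{16\pi}N\big(\ln N+1-2\ln2+2C_{\log}\big)+o\Big(\frac1N\Big).
$$
Moreover, for metrics that attain $\Sigma_N(\S^2)$ up to $O(1/N)$, the fractions $m_j$ of the boundary length carried by the $N$ components satisfy $\sum_j(Nm_j-1)^2=O(N/\ln N)$.
\end{theorem}

\subsection{Proof of the lower bound for $\Sigma_N(\S^2)$}\label{sec:lower}

Fix a small $\eta>0$ and an integer $\ell\ge4$. Implicit constants may depend on both, except in $O(\eta^2)$, which is absolute, and in $C_\eta$, which depends only on $\eta$. Let $p_1,\dots,p_N$ minimize \eqref{eq:Clog}. Their mutual distances are at least $cN^{-1/2}$ \cite{Du}. Let $z_j$ be the stereographic coordinate centered at $p_j$ and isometric at that point, and take
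$$
R=\eta N^{-1/2},\qquad r=2/N,\qquad\nu^0=\frac1N\sum_j\omega_j .
$$
The discs $\DD_j$ are disjoint. Since $\Delta\g(q,\cdot)=1/2$ away from $q$, we have $\g(\omega_i,\omega_j)=\g(p_i,p_j)+O(R^2)$ for $i\ne j$, and also $\g(\omega_j,\omega_j)=-\ln R-\kappa+O(R^2)$, with absolute constants. By \eqref{eq:Clog}, the Green energy of $\nu^0-\nu_0$ is
\begin{equation}\label{eq:D0}
D^0=\frac1{2\pi N}\Big(\ln\frac1\eta+C_{\log}+O(\eta^2)+o(1)\Big).
\end{equation}
In particular, the $p_j$ are asymptotically equidistributed.

We now adjust the weights so that the triple eigenvalue $8\pi$ does not split at order $1/N$. Let $\Pi$ be the projection onto the space $\mathcal P$ of spherical harmonics of degree at most $\ell+1$. Let $\psi^\sharp$ be the potential of $\xi^\sharp=(1-\Pi)(\nu^0-\nu_0)$, and $D^\sharp=E(\psi^\sharp)\le D^0$. On linear functions $u$, the quadratic form on the right of
\begin{equation}\label{eq:Q}
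\int u^2Q\,d\nu_0=8\pi\Big(D^\sharp\int u^2d\nu_0-\int u^2|\nabla\psi^\sharp|^2\Big)
\end{equation}
has trace zero. So \eqref{eq:Q} defines a spherical harmonic $Q$ of degree $2$, and $Q=O(1/N)$.

For $F\in\mathcal P$, we have $F(p_j)-F=O(R\|F\|)$ on $\DD_j$. Hence Lemma \ref{lem:circles} and \eqref{eq:D0} give
$$
\frac1N\sum_jF(p_j)\omega_j=F\nu_0+O(N^{-1/2}\|F\|)\quad\text{in }(H^1)^*.
$$
We can therefore solve a linear system for $F\in\mathcal P$, with $\|F\|\lesssim N^{-1/2}$, so that the measure $\nu=\sum m_j\omega_j$ with $m_j=(1+F(p_j))/N$ satisfies $\Pi(\nu-\nu_0)=Q\nu_0$. This $\nu$ is a probability measure, and
\begin{equation}\label{eq:sharp}
\nu-\nu_0=\xi^\sharp+O(1/N)\quad\text{in }(H^1)^*.
\end{equation}

Let us check \eqref{eq:tau}. Write $w=c+u+v$ with $c$ constant, $u$ linear and $v=v_1+v_2$, where $v_1$ contains the harmonics of degrees $2,\dots,\ell$ and $v_2$ those of higher degree. By continuity and homogeneity we may assume $\int u^2d\nu_0=1$, so $E(u)=8\pi$. Put $s^2=\int u^2|\nabla\psi^\sharp|^2\le3D^\sharp$. By \eqref{eq:Q} and Lemma \ref{lem:circles},
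$$
\Var_\nu(w)\le\int(u+v)^2d\nu=1+8\pi(D^\sharp-s^2)+2\int uv\,d(\nu-\nu_0)+\int v^2d\nu_0+o(1)E(v).
$$
Here $8\pi\int v^2d\nu_0\le E(v_1)/3+2E(v_2)/\ell^2$. Since $uv_1\in\mathcal P$, it is annihilated by $\xi^\sharp$. Thus \eqref{eq:sharp} and \eqref{eq:dual} give, with $C$ absolute,
$$
\Big|\int uv\,d(\nu-\nu_0)\Big|\le\Big(s+\frac{C\sqrt{D^\sharp}}\ell\Big)E(v_2)^{1/2}+O\Big(\frac1N\Big)E(v)^{1/2}.
$$
Apply $2ab\le\frac{8\pi}{1-2/\ell}a^2+\frac{1-2/\ell}{8\pi}b^2$ to the first product, and bound the second by $O(N^{-3/2})+O(N^{-1/2})E(v)$. The terms $8\pi s^2$ cancel, and for large $N$
$$
\Var_\nu(w)\le1+8\pi D^\sharp+\frac{C_\eta}{\ell N}+o\Big(\frac1N\Big)+\Big(1-\frac1\ell\Big)\frac{E(v)}{8\pi}.
$$
On the other hand, equidistribution gives $E_{\bigcup\DD_j}(u)=(\eta^2/4+o(1))E(u)$. Using $|\nabla w|^2\le(1+1/\ell)|\nabla u|^2+(1+\ell)|\nabla v|^2$ on the discs,
$$
E(w)-\frac{2r^2}{R^2}E_{\bigcup\DD_j}(w)\ge8\pi\Big(1-\frac{2+2/\ell+o(1)}N\Big)+(1-o(1))E(v).
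$$
So \eqref{eq:tau} holds with $\tau=\frac1{8\pi}+D^0+\frac1{4\pi N}+\frac{C_\eta}{\ell N}+o(\frac1N)$. Since $R/r=\eta\sqrt N/2$, Lemma \ref{lem:fill} and \eqref{eq:D0} yield
$$
\frac1{\Sigma_N(\S^2)}\le\frac1{8\pi}+\frac1{4\pi N}\Big(\ln N+1-2\ln2+2C_{\log}+O(\eta^2)+\frac{C_\eta}\ell+o(1)\Big).
$$
Letting $N\to\infty$, then $\ell\to\infty$ and finally $\eta\to0$ proves the lower bound.

\subsection{Proof of the upper bound for $\Sigma_N(\S^2)$}

Let $H$ be a union of disjoint closed caps $B_1,\dots,B_N$, let $\Omega=\S^2\setminus H$, and let $\mu=\sum\mu_j$, where $\mu_j$ lives on $\partial B_j$ and has mass $m_j$. Suppose that $\sigma=\lambda(\Omega,\mu)\ge\Sigma_N(\S^2)-O(1/N)$. By Section \ref{sec:lower},
\begin{equation}\label{eq:apriori}
\delta:=8\pi-\sigma\le\frac{16\pi\ln N+O(1)}N .
\end{equation}
After a M\"obius transformation we may assume $\int x\,d\mu=0$ \cite{He}. Testing with the identity map $x$ gives $\sigma\le2|\Omega|$, that is, $|H|\le\delta/2$. Let $\psi$ be the potential of $\mu-\nu_0$ and $D=E(\psi)$. We first show that
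\begin{equation}\label{eq:deficit}
\delta\ge64\pi^2D+4|H|-o(1/N).
\end{equation}

Let $\vartheta=|H|/4\pi$ and $\Delta\phi=2(\mathbf 1_H-\vartheta)$. The gradient of the Green function is $O(1/\mathrm{dist})$, so $\|\nabla\phi\|_\infty\lesssim|H|^{1/2}$. For $t>0$, put $h=1+t\psi$ and
$$
V=hx+\nabla\phi:\S^2\to\R^3 .
$$
(The term $\nabla\phi$ is the trial field of Hashin and Shtrikman \cite{HS}.) Splitting into normal and tangential parts,
$$
|V|^2=h^2+|\nabla\phi|^2,\qquad|\nabla V|^2=|\nabla h-\nabla\phi|^2+|hI+\nabla^2\phi|^2 .
$$
Bochner's formula $\int|\nabla^2\phi|^2=\int(\Delta\phi)^2-\int|\nabla\phi|^2$ then gives
$$
E(V)=\int\big(|\nabla h|^2+2h^2+4h\Delta\phi+(\Delta\phi)^2\big)=8\pi+t^2D+2t^2\!\int\psi^2+8t\!\int_H\psi+4|H|(1-\vartheta).
$$
On $H$ we have $|\nabla V|^2\ge\frac12(2h+\Delta\phi)^2=2(2+t\psi-\vartheta)^2\ge8(1-\vartheta)+8t\psi$. This bounds $E_\Omega(V)=E(V)-E_H(V)$ from above.

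For the variance, note that $\int\psi\,d\mu=D$ and $\int\psi x\,dA=\frac12\int x\,d(\mu-\nu_0)=0$. Hence $|\int hx\,d\mu|=t|\int\psi x\,d(\mu-\nu_0)|\lesssim tD$ by \eqref{eq:dual}. Also $|\int\nabla\phi\,d\mu|^2\le\int|\nabla\phi|^2d\mu$. So $\sigma\Var_\mu(V)\le E_\Omega(V)$ implies
\begin{multline}\label{eq:test}
\sigma\Big(1+2tD+t^2\!\int\psi^2d\mu-Ct^2D^2-CtD|H|^{1/2}\Big)\\ \le8\pi+t^2D+2t^2\!\int\psi^2-4|H|(1-\vartheta).
\end{multline}
Take first $t=c/(1+D)$ with $c$ a small constant. Since $\int\psi^2\le D/2$, we get $\sigma(1+tD)\le8\pi+2t^2D$, and therefore $D\lesssim\delta$. Next, by Proposition \ref{prop:BL} and the Cauchy--Schwarz inequality, for every $p$
$$
2\pi\psi(p)\ge\g(c_p^{1/N},\mu)-K(1/N)\ge-\sqrt{2\pi D\,S(1/N)}-K(1/N)\ge-\frac{C\ln N}{\sqrt N}.
$$
Consequently $\int\psi^2d\mu=\frac1{4\pi}\int\psi^2+2\int\psi|\nabla\psi|^2\ge\frac1{4\pi}\int\psi^2-o(1/N)$. Now take $t=8\pi$ in \eqref{eq:test}. The terms in $\int\psi^2$ cancel up to $O(\delta D)$, and \eqref{eq:deficit} follows.

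Let $r_j$ be the Euclidean radius of the circle $\partial B_j$. Then $|B_j|\ge\pi r_j^2$. Also $\g(\mu_j,\mu_j)\ge m_j^2(-\ln r_j-\kappa)$, because the uniform measure minimizes the logarithmic energy on a circle. Minimizing over $r_j$, which gives $r_j=2m_j$,
$$
32\pi\,\g(\mu_j,\mu_j)+4|B_j|\ge32\pi m_j^2\ln\frac1{m_j}.
$$
Since $64\pi^2D=32\pi\g(\mu,\mu)$, inequality \eqref{eq:deficit} becomes
\begin{equation}\label{eq:W}
\delta\ge32\pi\Big(\sum_jm_j^2\ln\frac1{m_j}+W\Big)-o\Big(\frac1N\Big).
\end{equation}

We use \eqref{eq:W} twice. By Corollary \ref{cor:smear}, $\delta\ge16\pi\sum f(m_j)-o(1/N)$, where $f(m)=m^2(\ln\frac1m-\frac12-2Cm)$. The number $m_*=\max m_j$ tends to $0$, because $\mu\to\nu_0$ weakly and $|H|\to0$. For large $N$ we thus have $f''\ge\ln(1/m_*)$ on $(0,m_*]$. Taylor's formula at $1/N$ and \eqref{eq:apriori} give
$$
\ln\frac1{m_*}\sum_j\Big(m_j-\frac1N\Big)^2\lesssim\frac1N .
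$$
It follows that $m_*=o(N^{-1/2})$, and then that $\sum(Nm_j-1)^2\lesssim N/\ln N$. This is the second claim of the theorem.

We may now insert Proposition \ref{prop:round} in \eqref{eq:W}. The function $m^2\ln\frac1{m\sqrt N}$ is convex for $m\le e^{-3/2}N^{-1/2}$, so
$$
\frac\delta{32\pi}\ge\sum_jm_j^2\ln\frac1{m_j\sqrt N}+\frac{C_{\log}+\kappa}N-o\Big(\frac1N\Big)\ge\frac{\ln N+2C_{\log}+2\kappa}{2N}-o\Big(\frac1N\Big).
$$
As $2\kappa=1-2\ln2$, Theorem \ref{th:sphere} is proved.

\section{A comparison measure on a closed surface}

On $\S^2$ we compared $\mu$ with $\nu_0$ and perturbed the map $x$. In general, $\mu$ approaches some maximizing measure at an unknown speed, so the comparison measure has to depend on $\mu$. We obtain it by maximizing the eigenvalue over bounded densities, as in \cite{NS}, with a penalty for moving away from $\mu$. From now on $\Lambda=\Lambda(M)$, and we omit the index $N$ when possible.

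\begin{prop}\label{prop:select}
Let $g_N\to g$ and $\mu_N\to\nu_0=\rho_0\,dA_g$ be as in Theorem \ref{th:compact}. Put $\Gamma=2\max\rho_0$ and fix $\theta>0$. Along a subsequence there are probability measures $\nu=\rho\,dA_{g_N}$ with $0\le\rho\le\Gamma$, numbers $\lambda\le\Lambda$ and maps $U:M\to\R^d$ with the following properties. Here $\psi$ is the potential of $\xi=\mu_N-\nu$, $\chi$ is the potential of $\psi\,dA$, $D=E(\psi)$ and $P=E(\chi)$.
\begin{enumerate}[i)]
\item $-\Delta U=\lambda\rho U$, $\int U\,d\nu=0$ and $\int|U|^2d\nu=1$.
\item $\lambda\to\Lambda$, $D\to0$ and $U\to U_0$ in $C^1$, where $|U_0|=1$ and $|\nabla U_0|^2=\Lambda\rho_0$.
\item $\lambda\int|U|^2d\xi\ge2\theta P$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal A$ be the set of probability measures with density at most $\Gamma$ with respect to $dA_{g_N}$. It is convex and weak-$*$ compact. By Rellich's theorem, $\lambda(M,\nu)$ and $P$ are continuous on $\mathcal A$. Let $\nu$ maximize $\lambda(M,\nu)-\theta P$, and put $\lambda=\lambda(M,\nu)\le\Lambda$. Comparing with the normalization of $\rho_0\,dA_{g_N}$ shows that $\lambda\to\Lambda$ and $P\to0$. Hence $\nu\to\nu_0$ weakly, and also in $H^{-1}$ because the densities are bounded. So $D\to0$.

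Let $\zeta$ be the potential of $\chi\,dA$, so that $P=\int\zeta\,d\xi$. By elliptic regularity, $\chi$ and $\zeta$ tend to $0$ uniformly.

Let $\mathcal U$ be the first eigenspace of $\nu$. Its dimension is bounded, since $\rho\le\Gamma$. Given $\nu'\in\mathcal A$, consider $\nu+t(\nu'-\nu)$. At $t=0^+$ the derivative of $P$ is $-2\int\zeta\,d(\nu'-\nu)$. That of the eigenvalue is $-\lambda\max\int u^2d(\nu'-\nu)$, the maximum being over $u\in\mathcal U$ with $\int u^2d\nu=1$. Thus for each $\nu'$ one such $u$ satisfies $\int(\lambda u^2-2\theta\zeta)\,d(\nu'-\nu)\ge0$. The minimax theorem, applied to $\mathcal A$ and the convex hull of these squares, provides a map $U$ with at most $\dim\mathcal U$ components that satisfies i) and
\begin{equation}\label{eq:VI}
\int\big(\lambda|U|^2-2\theta\zeta\big)\,d(\nu'-\nu)\ge0\qquad\forall\nu'\in\mathcal A.
\end{equation}
The maps $U$ are bounded in $H^1$, hence in $W^{2,p}$ for all $p<\infty$. A subsequence converges in $C^1$ to a solution of $-\Delta U_0=\Lambda\rho_0U_0$. In the limit, \eqref{eq:VI} can be tested with $(1\pm f)\nu_0$ for any small smooth $f$ with $\int f\,d\nu_0=0$. So $|U_0|$ is constant on the dense set $\{\rho_0>0\}$. Therefore $|U_0|=1$, and $\Delta|U_0|^2=0$ gives $|\nabla U_0|^2=\Lambda\rho_0$. This proves ii).

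By \eqref{eq:VI}, there is a constant $c$ such that $w=\lambda|U|^2-2\theta\zeta-c$ satisfies $\rho=\Gamma$ a.e.\ on $\{w<0\}$ and $\rho=0$ a.e.\ on $\{w>0\}$. Almost everywhere on the open set $\{w<0\}$, for large $N$,
$$
\Delta w=2\lambda|\nabla U|^2-2\lambda^2\Gamma|U|^2+2\theta\chi=2\Lambda^2(\rho_0-\Gamma)+o(1)<0 .
$$
This set is not all of $M$, since $\Gamma\ge2$ and the area is $1$. By the minimum principle it is empty. So $w\ge0$ everywhere and $w=0$ $\nu$-a.e. Hence $\int w\,d\xi\ge0$, which is iii).
\end{proof}

\section{The sharp rate for every closed surface}

\begin{theorem}[Main result]\label{th:main}
For every closed connected surface $M$,
$$
\Sigma_N(M)=\Lambda(M)-\frac{\Lambda(M)^2}{4\pi}\,\frac{\ln N}N+o\Big(\frac{\ln N}N\Big).
$$
\end{theorem}

By Theorem \ref{th:sphere} we may assume $M\ne\S^2$. The proof has three steps.

\begin{enumerate}[(A)]
\item We prove the lower bound for $\Sigma_N(M)$. Let $g$ and $\nu_0=\rho_0\,dA$ be a maximizer as in Theorem \ref{th:compact}, with first eigenspace $\mathcal U$, and fix $\varepsilon>0$. Apply Theorem \ref{th:partition} to the density $(\rho_0+\varepsilon)/(1+\varepsilon)$. We get cells $A_j$ and points $p_j$ with
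$$
B(p_j,cN^{-1/2})\subseteq A_j\subseteq B(p_j,CN^{-1/2}),\qquad0<m_j^0:=\nu_0(A_j)\le\frac{1+\varepsilon}N .
$$
From a finite conformal atlas, choose discs $\DD_j\subset A_j$ centered at $p_j$ with $R\asymp N^{-1/2}$. Let $\nu^0=\sum m_j^0\omega_j$. The balls $B(p_j,CN^{-1/2})$ have bounded overlap, so Poincar\'e's inequality on them and Lemma \ref{lem:circles} give $\|\nu^0-\nu_0\|_{(H^1)^*}\lesssim N^{-1/2}$.

Let $\mathcal F$ be the span of $1$ and the products $uu'$ with $u,u'\in\mathcal U$. On this finite dimensional space, the bilinear form $\sum m_j^0F(p_j)\int F'd\omega_j$ converges to the scalar product of $L^2(\nu_0)$. So there is $F\in\mathcal F$ with $\|F\|\lesssim N^{-1/2}$ such that
$$
\nu=\sum m_j\omega_j,\qquad m_j=m_j^0(1+F(p_j)),
$$
agrees with $\nu_0$ on $\mathcal F$. By Lemma \ref{lem:circles}, we still have $\|\nu-\nu_0\|_{(H^1)^*}\lesssim N^{-1/2}$.

Write $w=c+u+v$ with $u\in\mathcal U$ and $v$ orthogonal in $L^2(\nu_0)$ to $\mathcal U$ and to the constants. If $\Lambda'>\Lambda$ is the next eigenvalue of $\nu_0$, then
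\begin{align*}
\Var_\nu(w)\le\int(u+v)^2d\nu&\le\frac{E(u)}\Lambda+\frac{E(v)}{\Lambda'}+C\sqrt{\frac{E(u)E(v)}N}+o(1)E(v)\\
&\le\Big(\frac1\Lambda+\frac{C'}N\Big)E(w).
\end{align*}
With $r=1/N$ we have $r^2/R^2\lesssim1/N$, so \eqref{eq:tau} holds with $\tau=1/\Lambda+O(1/N)$. By Lemma \ref{lem:fill},
$$
\frac1{\Sigma_N(M)}\le\frac1\Lambda+(1+\varepsilon+o(1))\frac{\ln N}{4\pi N}.
$$
Since $\varepsilon$ is arbitrary, the lower bound follows.

\item We bound the deficit in terms of the Green energy. Take metrics $g_N$ of constant curvature, unions $H$ of disjoint geodesic discs $B_j=\overline{B(p_j,r_j)}$ and measures $\mu$ on $\partial H$ such that $\sigma=\lambda(M\setminus H,\mu)\ge\Sigma_N(M)-N^{-2}$. By (A), $\delta=\Lambda-\sigma\lesssim\ln N/N$. We pass to a subsequence that realizes the lower limit of $N\delta/\ln N$. Since $\sigma\le\lambda(M,\mu)\le\Lambda$, Theorem \ref{th:compact} and Proposition \ref{prop:select} apply. In this step the constants in $O(\cdot)$ do not depend on $\theta$.

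Let $V=(1+t\psi)U$ with $t\in\{0,\Lambda\}$, and put $I=\int(1+2t\psi)|U|^2d\nu=1+o(1)$. The equation for $U$ gives
$$
E(V)=t^2\!\int|U|^2|\nabla\psi|^2+\lambda\!\int|V|^2d\nu=(t^2+o(1))D+\lambda I+O(\|\psi\|_2^2).
$$
By \eqref{eq:dual} and ii), $\int\psi|U|^2d\xi=(1+o(1))D$. Together with iii), this yields
$$
\int|V|^2d\mu\ge\int(1+2t\psi)|U|^2d\mu\ge I+\frac{2\theta P}\lambda+(2t-o(1))D .
$$
Finally $\int U\,d\xi=\lambda\int\psi U\,d\nu$ by \eqref{eq:dual} and i), so
$$
\int V\,d\mu=(\lambda+t)\int\psi U\,d\nu+t\int\psi U\,d\xi=O(\|\psi\|_2+D).
$$
We substitute these three estimates in $\sigma\Var_\mu(V)\le E(V)-E_H(V)$. As $\sigma,\lambda\to\Lambda$ and $D\to0$,
$$
(\lambda-\sigma)I\ge(2t\Lambda-t^2-o(1))D+\theta P-C\|\psi\|_2^2+E_H(V).
$$
Now $\|\psi\|_2^2=\int\nabla\psi\cdot\nabla\chi\le\sqrt{DP}$, so $\theta P-C\|\psi\|_2^2\ge-C^2D/(4\theta)$. Also $\lambda-\sigma\le\delta$. For large $\theta$, the choices $t=\Lambda$ and $t=0$ give in turn
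\begin{equation}\label{eq:general}
\delta\ge\Big(\Lambda^2-\frac{C^2}{4\theta}-o(1)\Big)D,\qquad E_H(U)\lesssim\frac{\ln N}N .
\end{equation}

\item We bound $D$ from below by spreading each boundary circle. Fix $\varepsilon>0$. The open set $O=\{\rho_0>\varepsilon\}$ has $\nu_0(O)\ge1-\varepsilon$. Let $J$ index the discs that meet $O$. By ii), $|\nabla U|^2\ge\Lambda\varepsilon/4$ on the $s$-neighborhood of $O$, for some $s>0$ and all large $N$. For $j\in J$, the part of $B_j$ in this neighborhood contains a disc of radius $\min(r_j,s)/2$. So \eqref{eq:general} gives
$$
\sum_{j\in J}r_j^2\lesssim\frac{\ln N}N .
$$
Let $T=\sqrt N/\ln N$. Then $\max_JTr_j\to0$. Define
$$
f_j=\min\Big\{1,\ \frac1{\ln T}\ln^+\frac{Tr_j}{\operatorname{dist}(\cdot,p_j)}\Big\},\qquad f=\max_{j\in J}f_j .
$$
In the flat case, $f_j$ is proportional to the change of potential when a uniform charge on $\partial B_j$ is moved to the circle of radius $Tr_j$. We have
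$$
E(f)\le\sum_{j\in J}E(f_j)\le N\,\frac{2\pi+o(1)}{\ln T}=(4\pi+o(1))\frac N{\ln N}.
$$
Moreover $\int f\,d\mu\ge\mu(O)\ge1-\varepsilon-o(1)$, while $\int f\,d\nu\lesssim\Gamma T^2\sum_Jr_j^2\lesssim1/\ln N$. By \eqref{eq:dual}, $(\int f\,d\xi)^2\le D\,E(f)$. Therefore
$$
D\ge\big((1-\varepsilon)^2-o(1)\big)\frac{\ln N}{4\pi N}.
$$
We insert this in \eqref{eq:general} and let $\varepsilon\to0$ and $\theta\to\infty$. This gives $\liminf N\delta/\ln N\ge\Lambda^2/4\pi$, and Theorem \ref{th:main} is proved.
\end{enumerate}

\section{Proof of the technical results}

\subsection{Proof of Lemma \ref{lem:fill}}\label{sec:fill}

Let $\Omega=M\setminus\bigcup\{|z_j|\le r\}$, and let $\mu$ put mass $m_j$ uniformly on $\{|z_j|=r\}$. Given $u$ smooth on $\overline\Omega$, let $w$ be equal to $u$ outside the $\DD_j$ and harmonic inside them.

Fix $j$, and write $z_j=re^{t+i\alpha}$ with $0\le t\le L=\ln(R/r)$. Expand
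$$
u=\sum_{n\in\mathbb Z}\Big(a_n\frac{\cosh nt}{\cosh nL}+v_n(t)\Big)e^{in\alpha},\qquad v_n(L)=0 .
$$
The two summands are orthogonal for $\int_0^L(|f'|^2+n^2|f|^2)\,dt$, because the first has zero derivative at $0$ and the second vanishes at $L$. So the energy of $u$ on the annulus is at least
$$
2\pi\sum_n|n|\tanh(|n|L)\,|a_n|^2+\frac{2\pi}Lb_j^2,\qquad b_j^2=\sum_n|v_n(0)|^2 .
$$
We have $E_{\DD_j}(w)=2\pi\sum|n||a_n|^2$ and $\tanh L\ge1-2r^2/R^2$. Hence $E_\Omega(u)\ge X+Y$, where $X$ is the bracket in \eqref{eq:tau} and $Y=\frac{2\pi}L\sum b_j^2$.

On $\{|z_j|=r\}$ the Fourier coefficients of $u$ are $a_n/\cosh nL+v_n(0)$. With $c=\int w\,d\nu$, the triangle inequality gives
$$
\|u-c\|_{L^2(\mu)}\le\Var_\nu(w)^{1/2}+\Big(\sum m_jb_j^2\Big)^{1/2}\le(\tau X)^{1/2}+\Big(\frac{L\max m_j}{2\pi}Y\Big)^{1/2}.
$$
By the Cauchy--Schwarz inequality, $\Var_\mu(u)\le\big(\tau+\frac{L}{2\pi}\max m_j\big)E_\Omega(u)$. The lemma follows, since $\Sigma_N(M)\ge\lambda(\Omega,\mu)$.

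\subsection{Proof of Proposition \ref{prop:round}}\label{sec:round}

The quantity $W$ is the average of $\sum_{i\ne j}m_im_j\g(y_i,y_j)$ over independent points $y_j$ with laws $\mu_j/m_j$. So it suffices to treat point masses at distinct points $y_j$, with an error that is uniform in their positions. For any finite family of distinct points with weights $w_i\ge0$, let
$$
\Phi=\sum_{i\ne j}w_iw_j\,\g(y_i,y_j)+\frac{\ln N}2\sum_iw_i^2 .
$$
Fix $\varepsilon\in(0,1/4)$, let $n=\lfloor(1-\varepsilon)N\rfloor$, and let $\Phi_0$ be the value of $\Phi$ for the weights $w_j=nm_j$. We shall turn this family into $n$ points of weight one, increasing $\Phi$ only slightly.

Call $j$ heavy if $w_j>1$. In that case $w_j\le(Nm_j-1)/\varepsilon$, so $\sum_{\rm heavy}w_j^2=o(N)$. Replace each heavy point by $n_j=\lceil w_j\rceil$ independent points of law $c_{y_j}^{1/N}$ and weight $w_j/n_j$. By Proposition \ref{prop:BL}, the expected interaction between different groups grows by at most $2nK(1/N)\sum_{\rm heavy}w_j=o(N)$. Within one group, the expected change of $\Phi$ is
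$$
w_j^2\Big(1-\frac1{n_j}\Big)\Big(S(1/N)-\frac{\ln N}2\Big)=O(w_j^2).
$$
Some outcome therefore has $\Phi\le\Phi_0+o(N)$. It consists of $N+o(N)$ distinct points with weights in $[0,1]$ and total weight $n$. In particular $\sum w_i(1-w_i)\le\sum(1-w_i)\le2\varepsilon N$ for large $N$.

Next we round the weights by the pivotal method \cite{DT}, always acting on a close pair. Suppose that $k>0$ weights lie in $(0,1)$. Then $k\ge2$, since the total is an integer, and two of the corresponding points satisfy $\|y_i-y_j\|^2\le C/k$. Replace $(w_i,w_j)$ by $(w_i+Z,w_j-Z)$. Here $Z$ has mean zero, and its two values are the extreme ones that keep both weights in $[0,1]$. This lowers $k$ by at least one. The conditional expectation of the change in $\Phi$ is
$$
\mathbb E[Z^2]\big(\ln N-2\g(y_i,y_j)\big)\le\mathbb E[Z^2]\ln\frac{C'N}k .
$$
Each step lowers the expectation of $\sum w_i(1-w_i)$ by $2\mathbb E[Z^2]$. So the expected sum of all the $Z^2$ is at most $\varepsilon N$, and the steps with $k\ge\varepsilon N$ contribute at most $\varepsilon N\ln(C'/\varepsilon)$. Each smaller value of $k$ occurs at most once, and $Z^2\le1$. The remaining steps thus contribute at most $\sum_{k<\varepsilon N}\ln(C'N/k)\le\varepsilon N\ln(eC'/\varepsilon)$.

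We end with $n\le N$ points of weight one, for which \eqref{eq:Clog} gives $\Phi\ge(C_{\log}+\kappa)n-o(N)$. Hence
$$
\Phi_0\ge(C_{\log}+\kappa)n-C''\varepsilon N\ln(1/\varepsilon)-o(N).
$$
Dividing by $n^2$ and letting $\varepsilon\to0$ finishes the proof.

\appendix

\section{Results quoted from the literature}

The first result is Koebe's theorem on circle domains and its extension to all topologies \cite{Ha,Ma}, in the form used in \cite{KS2}.

\begin{theorem}\label{th:unif}
For every metric $h$ on $M_N$ there is a metric $g$ of constant curvature on $M$ such that $(M_N,h)$ is conformal to the complement in $(M,g)$ of $N$ embedded geodesic discs with disjoint closures.
\end{theorem}

A probability measure $\mu$ is \emph{admissible} if the natural map $H^1(M)\to L^2(\mu)$ is compact. This includes bounded densities on $M$ and smooth densities on curves. Admissible measures satisfy $\lambda(M,\mu)\le\Lambda(M)$ \cite{Ko,KS1}.

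\begin{theorem}\label{th:compact}
Let $M\ne\S^2$. Let $g_N$ be metrics of constant curvature and unit area, and let $\mu_N$ be admissible probability measures whose eigenvalues $\lambda(M,\mu_N)$, computed with $g_N$, tend to $\Lambda(M)$. After passing to a subsequence and applying diffeomorphisms, $g_N$ converges in $C^1$ to a metric $g$ of constant curvature, and $\mu_N\to\nu_0=\rho_0\,dA_g$ in $H^{-1}$. The density $\rho_0\ge0$ is smooth, it has finitely many zeros, and $\lambda(M,\nu_0)=\Lambda(M)$.
\end{theorem}

This is the qualitative stability theorem of \cite{KNPS}. Degeneration of the conformal classes is excluded by \cite{Pe1,MS}, together with the strict increase of $\Lambda$ when a handle or a cross-cap is attached \cite{Pe2,KPS}. It is not used in Theorem \ref{th:sphere}.

\begin{theorem}[\cite{GL}]\label{th:partition}
Given a probability measure with smooth positive density on $(M,g)$, there are $c,C>0$ such that, for all large $N$, the surface splits into $N$ sets of measure $1/N$, each containing a ball of radius $cN^{-1/2}$ and having diameter at most $CN^{-1/2}$.
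\end{theorem}

\end{document}
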